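\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
{\theoremstyle{remark}
\newtheorem{Rem}{Remark}}
\def\fchar{\mathrm{char}}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ii}{\mathrm i}

\begin{document}
\begin{abstract}
Let $\CC$ be a hyperelliptic curve of genus $g>1$ over an algebraically closed field $K$, embedded into its jacobian by means of a Weierstrass point $\OO$. Apart from $1$ and $2$, the smallest possible order of a torsion point on $\CC$ is $2g+1$. Bekker and Zarhin showed that in characteristic zero infinitely many pairs $(\CC,\OO)$ of a given genus carry four points of this order, while only finitely many carry six or more. They asked whether pairs of the latter kind exist for $g>2$.

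We prove that there is exactly one such pair with $g>2$, namely the genus $4$ curve $y^2=(x^3+2)^3-27/4$ marked at infinity. It has exactly six points of order $9$. We also extend the finiteness theorem to every genus $g>1$ in every odd characteristic.
\end{abstract}

\title[Six torsion points of order $2g+1$]{Hyperelliptic curves with six torsion points of order $2g+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field with $\fchar(K)\ne2$. A {\sl marked hyperelliptic curve} $(\CC,\OO)$ consists of a hyperelliptic curve $\CC$ of genus $g>1$ over $K$ and a Weierstrass point $\OO$ on it. We regard $\CC$ as a subvariety of its jacobian by sending $P$ to the class of $(P)-(\OO)$, and denote by $\CC_d^*(K)$ the set of points of $\CC(K)$ of exact order $d$. The points of order at most $2$ are the Weierstrass points. By a theorem of Zarhin \cite{Z} (due to Boxall and Grant \cite{BG} for $g=2$), the set $\CC_d^*(K)$ is empty for $3\le d\le 2g$. We study the next set, $\CC_{2g+1}^*(K)$. The hyperelliptic involution splits it into pairs.

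The following results are known. (For $g=2$ see also Boxall, Grant and Lepr\'evost \cite{BGL}.)
\begin{itemize}
\item[(i)] Unless $2g+1$ is a power of $\fchar(K)$, infinitely many marked curves of genus $g$ satisfy $\#(\CC_{2g+1}^*(K))\ge4$ (Bekker and Zarhin \cite{BZ1}).
\item[(ii)] One always has $\#(\CC_{2g+1}^*(K))\le 8g^2$, and in characteristic zero $\#(\CC_{2g+1}^*(K))\le4g+4$ (Boxall \cite{B}).
\item[(iii)] At most $9(4g-1)\binom{2g}{g}^2$ marked curves of genus $g$ satisfy $\#(\CC_{2g+1}^*(K))>4$, provided that $\fchar(K)=0$, or that $2g+1$ is a prime and $\fchar(K)$ is a primitive root modulo $2g+1$ (Bekker and Zarhin \cite[Th.~1]{BZ2}).
\end{itemize}
Genus $2$ curves with six points of order $5$ are given in \cite{BGL}. In \cite[Remark~1]{BZ2} it is asked whether there are similar curves of higher genus. Our main result replaces the bound (iii) in characteristic zero by a complete list.

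\begin{thm}\label{main}
Let $\fchar(K)=0$, and let $(\CC,\OO)$ be a marked hyperelliptic curve of genus $g\ge3$ over $K$. Then
$$\#(\CC_{2g+1}^*(K))\le4,$$
unless $g=4$ and $(\CC,\OO)$ is isomorphic to the curve
\begin{equation}\label{curve}
y^2=(x^3+2)^3-\frac{27}4
\end{equation}
marked at infinity. This curve has exactly six points of order $9$, namely the points $(a,\pm9/2)$ with $a^3=1$.
\end{thm}

By (i), the bound $4$ is attained for every $g\ge3$. Our second result removes the restrictions on $g$ and $\fchar(K)$ from the finiteness assertion in (iii). For $g=2$ this finiteness is \cite[Prop.~4.4]{BGL}.

\begin{thm}\label{finite}
Let $g>1$ and $\fchar(K)\ne2$. Up to isomorphism, there are only finitely many marked hyperelliptic curves of genus $g$ over $K$ with $\#(\CC_{2g+1}^*(K))>4$. Each of them is defined over a finite extension of the prime field. If $\fchar(K)\nmid 2g+1$, then their number is at most $(4g+1)\binom{2g}{g}^2$.
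\end{thm}

\begin{Rem}
By Section \ref{sec3}, for a fixed $g$ Theorem \ref{main} is a first order statement about the field $K$. Hence it also holds in characteristic $p$ for all but finitely many primes $p$. We do not classify the curves in the remaining characteristics.
\end{Rem}

Section \ref{sec2} deals with the polynomial identities that underlie the problem, and Section \ref{sec3} relates them to curves. Theorem \ref{finite} is proven in Section \ref{sec4} and Theorem \ref{main} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

We put $n=2g+1$, write $\mu_n$ for the group of $n$th roots of unity, and $\zeta_m$ for a primitive $m$th root of unity. A {\sl triple} over $K$ consists of distinct $a_1,a_2,a_3\in K$ and polynomials $v_1,v_2,v_3\in K[x]$ of degree at most $g$ such that
$$f(x)=(x-a_i)^n+v_i(x)^2$$
does not depend on $i$ and $f'\ne0$. (The last condition is automatic if $\fchar(K)\nmid n$.) We may permute the indices, change the sign of any $v_i$, and make affine changes of $x$, rescaling $f$ and the $v_i$ so that $f$ stays monic. The ratio
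$$b=\frac{a_2-a_1}{a_3-a_1}$$
is invariant under affine changes. In formulas involving $i,j,k$, the sequence $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We put $d_k=a_i-a_j$, so that $d_1+d_2+d_3=0$.

As in \cite{BZ1,BZ2}, our starting point is the factorization
\begin{equation}\label{fact}
(v_i-v_j)(v_i+v_j)=(x-a_j)^n-(x-a_i)^n.
\end{equation}
If $n$ is a power of $\fchar(K)$, then \eqref{fact} forces the $v_i$ to be constant and $f'=0$, so there are no triples. Otherwise the right-hand side is nonconstant and all its roots have odd multiplicity. In particular, it is not a square.

Suppose that $\fchar(K)\nmid n$. Let $w_i$ be the coefficient of $v_i$ at $x^g$. Then
\begin{equation}\label{w}
w_i^2-w_j^2=nd_k.
\end{equation}
The polynomial \eqref{fact} has $2g$ simple roots $\frac12(a_i+a_j+d_ky)$, where $y$ runs through the set
$$Y=\Bigl\{\frac{1+\zeta}{1-\zeta}\ \Big|\ \zeta\in\mu_n,\ \zeta\ne1\Bigr\}$$
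of roots of $(y+1)^n-(y-1)^n$. The first two elementary symmetric functions of $Y$ are
\begin{equation}\label{eY}
e_1(Y)=0,\qquad e_2(Y)=\frac1n\binom n3.
\end{equation}
Thus there are $g$-element subsets $I_k\subset Y$ such that
\begin{equation}\label{H}
v_i\pm v_j=(w_i\pm w_j)H_k^{\pm},
\end{equation}
where $H_k^-$ and $H_k^+$ are the products of $x-\frac12(a_i+a_j+d_ky)$ over $y\in I_k$ and over $y\in Y\setminus I_k$ respectively.

\begin{lem}\label{matrix}
Let $R$ be a commutative $\QQ$-algebra. For $\Delta_k,Q_k\in R$ let $M(\Delta,Q)$ be the matrix of the system of three equations
\begin{equation}\label{system}
\Delta_iV_i+Q_kV_j-Q_jV_k=0.
\end{equation}
\begin{itemize}
\item[(i)] Its determinant is $\Delta_1\Delta_2\Delta_3+\sum\Delta_kQ_k^2$. Its diagonal cofactors are $\Delta_i\Delta_j+Q_k^2$, and its other cofactors are $Q_iQ_j\pm\Delta_kQ_k$.
\item[(ii)] Let $P_k\in R$ and $N_k=Q_k^2-P_k^2$. Suppose that elements $U_i,V_i$ of an $R$-module satisfy $U_i\pm U_j=(P_k\pm Q_k)(V_i\pm V_j)$. Then \eqref{system} holds with $\Delta_i=P_k-P_j$, and $\sum P_k(N_i-N_j)$ annihilates $V_1,V_2,V_3$.
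\end{itemize}
\end{lem}

\begin{proof}
Assertion (i) is a direct computation. In (ii) we have $U_i=P_kV_i+Q_kV_j=P_jV_i+Q_jV_k$, which gives \eqref{system}. Since $\Delta_1\Delta_2\Delta_3=-\sum\Delta_kP_k^2$, the determinant equals $\sum\Delta_kN_k=\sum P_k(N_i-N_j)$.
\end{proof}

The next lemma says that two of the $a_i$ cannot come close to each other in a non-archimedean metric. It takes the place of the computation of a leading coefficient in $b$ in \cite[Sect.~4]{BZ2}.

\begin{lem}\label{val}
Let $K$ carry a non-archimedean absolute value of residue characteristic $p\ge0$. Write $n=qn'$, where $q$ is the largest power of $p$ dividing $n$ (and $q=1$ if $p=0$). There is no triple over $K$ in any of the following cases.
\begin{itemize}
\item[(a)] $q=1$ and $|b|<1$.
\item[(b)] $q>1$, $\fchar(K)=p$ and $|b|<1$.
\item[(c)] $q>1$, $n'>1$, $\fchar(K)=0$ and $|b|\le|1-\zeta_q|$.
\end{itemize}
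\end{lem}

\begin{proof}
Suppose that a triple exists. Then $n'>1$ in all three cases. We may take $(a_1,a_2,a_3)=(0,b,1)$. We write $\|\cdot\|$ for the Gauss norm and a bar for reduction. Put
$$A=v_1-v_3,\quad B=v_1+v_3,\quad N=AB=(x-1)^n-x^n,\quad T=v_1+v_2.$$
Since $\|v_1^2-v_2^2\|<1$, we may choose the sign of $v_2$ so that $\|v_1-v_2\|<1$, i.e., $\|A+B-T\|<1$.

The roots of $T$ have the form $b/(1-\zeta)$ with $\zeta\in\mu_n$, $\zeta\ne1$. In cases (a) and (b) they lie in the open unit disc, and $\deg T\ge(n-q)-g$. In case (c) we have $\deg T=g$, all roots lie in the closed unit disc, and at most $q-1$ of them have absolute value $1$. So $T$ always has at least $g+1-q\ge1$ roots in the open unit disc.

We have $\|A\|\,\|B\|=1$. If $\|T\|>1$, then one of $A,B$ differs from $T$ by a polynomial of norm less than $1$, and therefore has a root in the open unit disc. But $N$ has no such roots. Hence $\|T\|\le1$, $\|A\|=\|B\|=1$ and
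$$\bar A\bar B=\bar N=\bigl((x-1)^{n'}-x^{n'}\bigr)^q,\qquad \bar A+\bar B=\bar T.$$
Here $\bar T\ne0$, because $\bar N$ is not a square.

(a) In this case $\bar T$ is a nonzero multiple of $x^g$. Let $p\ne2$. Then $v=(\bar B-\bar A)/2$ satisfies $v^2=x^{2g}(x+c)-(x-1)^n$ with $c\ne0$. Applying $(x-1)\frac d{dx}-n$, we get
$$v\cdot\bigl(2(x-1)v'-nv\bigr)=-x^{2g-1}\bigl((n+c)x+2gc\bigr).$$
If the right-hand side is zero, then $c=-1$ and $v^2$ has a simple root at $1$, which is absurd. Otherwise $\deg v\le1$, because $v(0)\ne0$. Then the left-hand side has degree at most $2<2g-1$, a contradiction.

Let $p=2$. Then $G(u)=u^g\bar A(1/u)$ satisfies $G^2+cG=((1+u)^n+1)/u$ with a constant $c$. Hence $cG'=((1+u)^{2g}+1)/u^2$ has degree $2g-2>g-1$, a contradiction.

(b) Now $\bar T$ is a monomial and $\bar N(0)\ne0$, so $\bar A$ and $\bar B$ are coprime. The roots of $N$ are integral, so $A$ and $B$ are coprime too. Their product is a $p$th power, hence so is each of them. This gives $v_1'=0$ and $f'=0$, a contradiction.

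(c) Put $\Phi=\bar A/\bar B$. The function $\Phi+1=\bar T/\bar B$ vanishes at $0$ to order at least $g+1-q$, so $\Phi'/\Phi$ vanishes there to order at least $g-q$. On the other hand, $\Phi'/\Phi$ is a sum of simple fractions with poles at the $n'-1$ distinct roots of $\bar N$, so its numerator has degree at most $n'-2$. The inequality $g-q>n'-2$ is equivalent to $(q-2)(n'-2)>1$, which holds. Hence $\Phi'=0$ and $\deg\bar A\equiv\deg\bar B\pmod p$. The sum of these degrees is $n-q$ and $p$ is odd, so both are divisible by $p$. But $\deg\bar T=g$, so one of them equals $g$, which is prime to $p$.
\end{proof}

\section{Hyperelliptic curves}\label{sec3}

Every marked hyperelliptic curve of genus $g$ has a model $y^2=f(x)$ with $f$ monic and separable of degree $n$ and with $\OO$ at infinity. Affine changes of $x$ give isomorphic marked curves (see \cite[Sect.~2]{BZ1}). By \cite[Th.~1]{BZ1}, the points with abscissa $a$ have order $n$ if and only if
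$$f(x)=(x-a)^n+v(x)^2,\qquad\deg v\le g,\quad v(a)\ne0.$$
Thus any three distinct abscissas of points of order $n$ give rise to a triple.

The polynomial $f(x)=(x^3+2)^3-27/4$ is separable, and
\begin{equation}\label{example}
\begin{aligned}
f(x)&=x^9+6x^6+12x^3+\tfrac54\\
&=(x-1)^9+9\bigl(x^4-2x^3+3x^2-x+\tfrac12\bigr)^2.
\end{aligned}
\end{equation}
Therefore the points $(1,\pm9/2)$ on the curve \eqref{curve} have order $9$. Since $f\in\QQ[x^3]$, the same is true for all six points $(a,\pm9/2)$ with $a^3=1$.

\section{Proof of Theorem \ref{finite}}\label{sec4}

The triples with $(a_1,a_2,a_3)=(0,b,1)$ form a quasi-affine algebraic set $X$ defined over the prime field. For the first two assertions it suffices to show that $X$ is finite.

If $b$ took infinitely many values on $X$, then $X$ would have a point with $b=t$ over an algebraic closure of $K(t)$. This contradicts Lemma \ref{val}(a),(b), applied to an extension of the $t$-adic absolute value. So we may fix $b$.

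Up to scalar factors there are finitely many factorizations
$$(x-1)^n-x^n=AB,\qquad (x-b)^n-x^n=A_1B_1.$$
By \eqref{fact}, for one choice of them $2v_1$ lies on both curves
$$\{\lambda A+\lambda^{-1}B\mid\lambda\in K^*\},\qquad\{\lambda A_1+\lambda^{-1}B_1\mid\lambda\in K^*\}$$
in the space of polynomials. Since $AB$ and $A_1B_1$ are not squares, these curves are hyperbolas. If they had infinitely many common points, they would coincide and have the same asymptotes. Then $\{A_1,B_1\}=\{\lambda A,\lambda^{-1}B\}$ for some $\lambda$, so $A_1B_1=AB$ and $b=1$, which is false. Hence $X$ is finite.

Now let $\fchar(K)\nmid n$, and fix $I_2$ and $I_3$. By \eqref{w} and \eqref{H}, the point $((w_1:w_2:w_3),b)\in\mathbb P^2\times\mathbb P^1$ satisfies
\begin{gather*}
w_1^2-w_2^2=b(w_1^2-w_3^2),\\
(w_1-w_2)H_3^-+(w_1+w_2)H_3^+=(w_1-w_3)H_2^-+(w_1+w_3)H_2^+.
\end{gather*}
This is one equation of bidegree $(2,1)$ and several equations of bidegree $(1,g)$. Conversely, each solution with $b\ne0,1,\infty$ and $w_1^2\ne w_3^2$ comes from a point of $X$, unique up to a common sign of the $v_i$. So these solutions are isolated. They stay isolated when the equations of bidegree $(1,g)$ are replaced by two general linear combinations of them. By the bihomogeneous B\'ezout theorem there are at most $4g+1$ such solutions. There are $\binom{2g}g^2$ pairs $(I_2,I_3)$, which gives the required bound. \qed

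\section{Proof of Theorem \ref{main}}\label{sec5}

By Theorem \ref{finite} we may assume that $K=\C$. Let $g\ge3$, $L=\QQ(\zeta_n)$ and $L^+=L\cap\R$. The {\sl signature} of a nonzero element of $L^+$ is the collection of its signs under all embeddings of $L^+$ into $\R$. The set $Y\subset L$ consists of the purely imaginary numbers $\ii\cot(\pi l/n)$, $0<l<n$.

We consider an arbitrary triple and view $a_1,a_2,a_3$ as the vertices of a triangle. In Steps 1 and 2 we show that the triangle is nondegenerate and that $b\in L$. In Step 3 we reduce to a real polynomial $f$ and a triangle $(\omega,\bar\omega,1)$. In Step 4 we show that $\omega$ is a root of unity and that certain $g$ elements of $L^+$ have the same signature. In Step 5 we deduce that $n=9$.

\subsection*{Step 1}
Let $s_k$ be the arithmetic mean of the elements of $I_k$. By \eqref{eY}, the mean of $Y\setminus I_k$ is $-s_k$. Put
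$$m_k=d_ks_k,\qquad \nu_k=s_k^2+\tfrac13\in L^+.$$
By \eqref{H}, the coefficients of $v_i$ and $v_j$ at $x^{g-1}$ are
$$-\tfrac g2\bigl((a_i+a_j)w_i-m_kw_j\bigr)\quad\text{and}\quad-\tfrac g2\bigl((a_i+a_j)w_j-m_kw_i\bigr).$$
This gives two expressions for the coefficient of each $v_i$. Comparing them, we get
\begin{equation}\label{linear}
d_iw_i-m_kw_j+m_jw_k=0.
\end{equation}
So $\det M(d,-m)=0$. As $\sum d_k^3=3d_1d_2d_3$, this means that
\begin{equation}\label{cubic}
d_1d_2d_3+\sum s_k^2d_k^3=\sum\nu_kd_k^3=0.
\end{equation}

\begin{lem}\label{rational}
If $a_1,a_2,a_3\in L$, then there is $\lambda\in\C^*$ such that all $v_i/\lambda$ lie in $L[x]$.
\end{lem}

\begin{proof}
The solutions $(V_1,V_2,V_3)\in\C[x]^3$ of $V_i\pm V_j\in\C H_k^\pm$ form a vector space defined over $L$. A solution is determined by the coefficients $W_i$ of $V_i$ at $x^g$. These satisfy \eqref{linear}, and therefore $\sum d_iW_i^2=0$. A smooth conic contains no line, so the space has dimension one.
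\end{proof}

\begin{lem}\label{nuzero}
Suppose that $\nu_1=\nu_2=\nu_3=0$. Then $b\in L$. If, in addition, $I_1=I_2=I_3$, then the triangle is equilateral.
\end{lem}

\begin{proof}
Changing the sign of $v_i$ changes the signs of $s_j$ and $s_k$. So we may assume that all $s_k$ are equal to the same $s\in L$ with $s^2=-1/3$. Substituting \eqref{w} into \eqref{linear} and dividing by $w_j+w_k\ne0$, we get
\begin{equation}\label{quadr}
w_i(w_j-w_k)+s(w_j^2-w_jw_k+w_k^2-w_i^2)=0.
\end{equation}
The sum of these equations is $\sum w_k^2=\sum w_iw_j$. Hence the vector $(w_k)$ is proportional to $(z+\rho^k)$, where $z\in\C$ and $\rho\in L$ is a primitive cube root of unity. Now \eqref{quadr} gives $s=(\rho-\rho^2)/3$. Write $r=\rho^k$. By \eqref{w}, after an affine change of $x$ we have
$$a_k=r^2+2zr,\qquad d_k=(\rho-\rho^2)r(2z-r),\qquad m_k=-r(2z-r).$$
It suffices to show that $z\in L$, and that $z=0$ if $I_1=I_2=I_3$.

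Consider the positive numbers
$$\sigma_k=-\frac1{g(g-1)}\sum_{y\in Y\setminus I_k}(y+s)^2\in L^+.$$
We have $e_2(Y\setminus I_k)=\binom g2(\sigma_k-\frac13)$ and, by \eqref{eY}, $e_2(I_k)=\binom g2(1-\sigma_k)$. Since $a_i+a_j=-a_k$, the coefficient of $H_k^\pm$ at $x^{g-2}$ is $\frac14\binom g2(a_k^2+\frac13d_k^2\mp E_k)$, where
$$E_k=(\tfrac23-\sigma_k)d_k^2-2a_km_k=3\sigma_kr^2(2z-r)^2+4(2z-r).$$
The number $a_k^2+\frac13d_k^2$ does not depend on $k$. So the two expressions for the coefficient of $v_i$ at $x^{g-2}$ give $E_kw_j=E_jw_k$. Thus $(E_k)$ is a multiple of $(z+\rho^k)$, and therefore $\sum\rho^kE_k=0$ and $\sum E_k=z\sum\rho^{2k}E_k$. With $\Sigma_l=\sum\sigma_k\rho^{kl}\in L$, these relations read
\begin{gather*}
4\Sigma_0z^2-4\Sigma_1z+\Sigma_2=0,\\
4\Sigma_1z^3-8\Sigma_2z^2+(5\Sigma_0-12)z-\Sigma_1=0.
\end{gather*}
Put $\theta=\Sigma_1/\Sigma_0$, so that $\bar\theta=\Sigma_2/\Sigma_0$ and $|\theta|<1$. If $\theta=0$, then $z=0$. This covers the case $I_1=I_2=I_3$.

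Suppose that $z\notin L$. Then the quadratic polynomial divides the cubic one. The constant term of the remainder is $\Sigma_0(2\bar\theta^2-\theta^2\bar\theta-\theta)$. Its vanishing gives $2|\theta|^2=|\theta|(1+|\theta|^2)$. Hence $\theta=0$ and $z=0$, a contradiction.
\end{proof}

\subsection*{Step 2}
We first record a finite computation for $g=3,4$.

\begin{lem}\label{table}
Let $n=7$ or $9$. Consider the numbers $\nu=s^2+\frac13$, where $s$ is the mean of a $g$-element subset $I\subset Y$.
\begin{itemize}
\item[(i)] The value $\nu=0$ occurs only for $n=9$, and only for one pair of complementary subsets.
\item[(ii)] There are no three distinct values $\nu_1,\nu_2,\nu_3$ and nonzero $d_1,d_2,d_3\in L^+$ with sum $0$ such that $\nu_1d_1^2=\nu_2d_2^2=\nu_3d_3^2$.
\end{itemize}
\end{lem}

\begin{proof}
We have $gs=\ii\sum_{l=1}^g\epsilon_l\cot(\pi l/n)$, where $\epsilon_l\in\{0,\pm1\}$ and an even number of the $\epsilon_l$ vanish. If none of them vanishes, they determine $I$. Three values as in (ii) would be nonzero and have the same signature. Moreover, in every embedding one of the numbers $|\nu_k|^{-1/2}$ would be the sum of the other two.

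For $n=7$ there are $7$ vectors $(\epsilon_l)$ up to sign. The values of $3\nu$ form the Galois orbits (we round to three decimals)
$$\{-4/3\},\qquad\{-0.437,\ 0.788,\ 0.983\},\qquad\{-2.208,\ 0.243,\ 0.632\}.$$
No signature occurs three times.

For $n=9$ there are $21$ vectors up to sign. We have $48\nu=16-z^2$, where $z=\sqrt3\sum\epsilon_l\cot(\pi l/9)$. The numbers $\sqrt3\cot(\pi l/9)$ with $l=1,4,7$ are the roots $4.75877$, $0.30541$, $-2.06418$ of $t^3-3t^2-9t+3$. Let $t,t'$ denote distinct roots. The Galois orbits are as follows.
$$\begin{array}{c|rrr}
\pm z&\multicolumn{3}{c}{48\nu}\\ \hline
4&0&&\\
2&12&&\\
0&16&&\\
t-1&15.518&6.611&1.872\\
t+1&14.868&14.296&-17.163\\
3-t&12.907&8.739&-9.646\\
t-t'&10.385&-3.832&-30.553\\
4-2t&4.513&-14.443&-50.070\\
2-2t&14.070&-21.557&-40.513
\end{array}$$
The first row corresponds to $(\epsilon_l)=\pm(1,-1,1,1)$, which proves (i). Three distinct values with the same signature are either all totally positive, or are taken one from each of the last three rows. In the first case the numbers $(48\nu_k)^{-1/2}$ are three of $0.250$, $0.254$, $0.289$, $0.389$, $0.731$. In the second case, in a suitable embedding they are $0.267$, $0.310$, $0.471$. In neither case is one of them the sum of the other two.
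\end{proof}

\begin{prop}\label{field}
For every triple, $b\in L$ and $b\notin\R$.
\end{prop}

\begin{proof}
We claim that no automorphism of $\C$ fixes $b$ and inverts $\zeta_n$. The claim implies that $b\notin\R$ and that $\zeta_n\in L^+(b)$. If some $\nu_k\ne0$, then \eqref{cubic} is a nontrivial equation for $b$ of degree at most $3$ over $L^+$, and so $L^+(b)=L$. If all $\nu_k=0$, then $b\in L$ by Lemma \ref{nuzero}. It remains to prove the claim.

Suppose that $z\mapsto z^*$ is such an automorphism. Then $y^*=-y$ for $y\in Y$. We may assume that $a_i\in\QQ(b)$ and $a_1+a_2+a_3=0$. The numbers $d_k^2$ are distinct: otherwise $d_i=d_j$ and $d_k=-2d_i$ for some $k$, contrary to Lemma \ref{val}(a) for a $2$-adic absolute value. Put
\begin{equation}\label{pq}
p_k\pm q_k=\frac{w_i^*\pm w_j^*}{w_i\pm w_j},\qquad r_i=w_iw_i^*.
\end{equation}
By \eqref{w},
\begin{equation}\label{pq2}
nd_kp_k=r_i-r_j,\qquad p_k^2-q_k^2=d_k^*/d_k.
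\end{equation}
In the present case $d_k^*=d_k$. By \eqref{H}, the polynomials $U_i(x)=(-1)^gv_i^*(-x)$ satisfy
$$(U_i\pm U_j)(x)=(p_k\pm q_k)(v_i\pm v_j)(x-a_k).$$
We apply Lemma \ref{matrix}(ii) to the ring $\C[[\partial]]$, where $\partial=d/dx$ acts on $\C[x]$, with $P_k=p_k\exp(-a_k\partial)$ and $Q_k=q_k\exp(-a_k\partial)$. It shows that
$$\sum p_k\bigl(\exp(d_k\partial)-\exp(-d_k\partial)\bigr)$$
annihilates all $v_i$. At least one $v_i$ has degree $g$, so
\begin{equation}\label{odd}
\sum p_kd_k^m=0\quad\text{for all odd }m\text{ with }1\le m\le g.
\end{equation}

If $g\ge5$, then the equations with $m=1,3,5$ give $p_1=p_2=p_3=0$. Hence $q_k^2=-1$ and $w_1^*=q_3w_2=q_2w_3$. So $w_2^2=w_3^2$, contrary to \eqref{w}.

Let $g=3$ or $4$. By \eqref{pq2} and \eqref{odd} with $m=3$, the vector $(r_k)$ lies in the span $\Lambda$ of $(1,1,1)$ and $(d_k^2)$. The matrix $M=M(d,-m)$ annihilates $(w_k)$, and its transpose $M^*$ annihilates $(w_k^*)$. So the vector $(d_id_j+m_k^2)$ of diagonal cofactors of $M$ is a multiple of $(r_k)$ and lies in $\Lambda$. Since $d_id_j-d_k^2$ does not depend on $k$, we get $\nu_kd_k^2=\kappa+\kappa'd_k^2$ with constants $\kappa,\kappa'$. By \eqref{cubic}, $\kappa'=0$.

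If $\kappa\ne0$, then the $\nu_k$ are distinct, and the identity $2d_id_j=d_k^2-d_i^2-d_j^2$ shows that $d_i/d_j\in L^+$. This contradicts Lemma \ref{table}(ii). If $\kappa=0$, then all $\nu_k=0$. By Lemma \ref{table}(i), we may choose the signs of the $v_i$ so that $I_1=I_2=I_3$. By Lemma \ref{nuzero}, $b$ is then a nonreal element of $L$, and so $b^*=\bar b\ne b$. This contradiction proves the claim.
\end{proof}

\subsection*{Step 3}
We need two classical facts. If a real polynomial has only real simple roots, then so do its nonconstant derivatives. If such a polynomial $G$ is nonconstant, then $G'^2-GG''>0$ on $\R$ (Laguerre's inequality).

\begin{prop}\label{symmetry}
After an affine change of $x$ and a permutation of indices, $f\in\R[x]$ and there is $\omega\ne\pm1$ with $|\omega|=1$ such that one of the following holds.
\begin{itemize}
\item[(i)] $(a_1,a_2,a_3)=(\omega,\bar\omega,1)$ and $\omega^3\ne1$.
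\item[(ii)] $f(\omega x)=\omega^nf(x)$, $a_3=1$, and $a_1,a_2$ are powers of $\omega$.
\end{itemize}
In both cases there is a triple with the same $f$ and with abscissas $(\omega,\bar\omega,1)$.
\end{prop}

\begin{proof}
By Proposition \ref{field} the triangle has a circumcircle. So we may assume that $|a_i|=1$ and $a_1a_2a_3=1$. Write
$$\tilde v_i(u)=u^gv_i(1/u)=\sum_{m=0}^gc_{i,m}u^m,\qquad \mathbf c_m=(c_{1,m},c_{2,m},c_{3,m}),$$
\begin{equation}\label{F}
F(u)=u^nf(1/u)=(1-a_iu)^n+u\tilde v_i(u)^2.
\end{equation}
The coefficient at $u^2$ shows that
\begin{equation}\label{c1}
2w_ic_{i,1}+\tbinom n2a_i^2\quad\text{does not depend on }i.
\end{equation}
In particular, $\mathbf c_1\ne0$.

Define $p_k,q_k,r_i$ by \eqref{pq}, where $*$ is now complex conjugation. Then \eqref{pq2} holds and gives $q_k^2-p_k^2=a_k$. The roots of $H_k^\pm$ lie on the perpendicular bisector of the side $a_ia_j$, which is the line $\bar x=a_kx$. Hence
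\begin{equation}\label{reflect}
\bar c_{i,m}\pm\bar c_{j,m}=a_k^m(p_k\pm q_k)(c_{i,m}\pm c_{j,m}).
\end{equation}
It follows from \eqref{F} and \eqref{reflect} that
\begin{equation}\label{mirror}
p_k=0\quad\Longrightarrow\quad\bar F(u)=F(a_ku).
\end{equation}

Suppose that $p_1=p_2=p_3=0$. Then $F$ is invariant under the group of rotations generated by the $a_i/a_j$. Since $1-(1-a_iu)^n$ has simple roots, $F\ne1$. So the group is finite, of order at least $3$. Let $\omega$ be its generator. As $a_3^3=a_3^2/(a_1a_2)$ belongs to the group, \eqref{mirror} shows that $F(u/a_3)$ is real. Dividing the abscissas by $a_3$, we obtain (ii).

From now on we assume that the vector with coordinates $\delta_k=nd_kp_k=r_i-r_j$ is nonzero. Let $A_k$ be the angle of the triangle at $a_k$, and put
$$\gamma_k=\frac{a_i}{a_j}+\frac{a_j}{a_i}=2\cos2A_k=2-|d_k|^2.$$
We apply Lemma \ref{matrix}(ii) to \eqref{reflect}, with $P_k=a_k^mp_k$, $Q_k=a_k^mq_k$ and $N_k=a_k^{2m+1}$. It gives
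\begin{equation}\label{cheb}
\mathbf c_m\ne0\quad\Longrightarrow\quad\sum\delta_kC_m(\gamma_k)=0,
\end{equation}
where $C_m$ is the monic polynomial of degree $m$ with $C_m(z+1/z)=\sum_{l=-m}^mz^l$. In particular, $\sum\delta_k=\sum\delta_k\gamma_k=0$. We distinguish three cases.

\smallskip
{\sl The triangle is isosceles but not equilateral.} Say $\gamma_1=\gamma_2\ne\gamma_3$. Then $\delta_3=0$. The vertex $a_3$ lies on the line $\bar x=a_3x$, so $a_3^3=1$. By \eqref{mirror}, $F(u/a_3)$ is real, and we obtain (i).

\smallskip
{\sl The triangle is scalene.} The $\gamma_k$ are distinct, so \eqref{cheb} and the Vandermonde determinant give $\mathbf c_2=0$. The roots of $H_k^\pm$ are simple and lie on a line through $0$, so no derivative of $H_k^\pm$ of positive degree has a double root. Hence $\mathbf c_3\ne0$. As $C_3(\gamma)=\gamma^3+\gamma^2-2\gamma-1$, it follows from \eqref{cheb} that $\sum\gamma_k=-1$. But in any triangle $\sum\gamma_k=-2-8\cos A_1\cos A_2\cos A_3$. So our triangle is obtuse and has an angle $A=A_k<\pi/4$.

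The roots of $H_k^+H_k^-$ have coordinates $t_l=\cos A+\sin A\cot(\pi l/n)$, $0<l<n$, along the bisector. Since $\mathbf c_2=0$, for each of the two factors the sum of the squares of its $t_l$ equals the square of their sum. Hence $\sum t_l^2\ge\frac12(\sum t_l)^2$. By \eqref{eY}, this means that
$$2g\cos^2A+\frac{2g(2g-1)}3\sin^2A\ge2g^2\cos^2A.$$
So $\cot^2A\le\frac{2g-1}{3(g-1)}<1$, a contradiction.

\smallskip
{\sl The triangle is equilateral.} Then $\{a_1,a_2,a_3\}=\mu_3$. The system \eqref{system} satisfied by $\mathbf c_m$ depends only on $m$ modulo $3$. We check that its rank is at least $2$.

Otherwise all cofactors vanish. By Lemma \ref{matrix}(i), two of the $Q_k$ vanish, say $Q_1=Q_2=0$, and then $\Delta_1\Delta_3=\Delta_2\Delta_3=0$. As $\sum\Delta_k=0$, we get $\Delta_3=0$, so $P_1=P_2$ and $N_1=N_2$. This forces $3\mid 2m+1$, and all $N_k=1$. Now
$$P_3^2-P_1^2=Q_3^2=-\Delta_1\Delta_2=(P_3-P_1)^2,\qquad P_1\ne0.$$
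So $P_3=P_1$ and all $q_k=0$. Choose $i$ with $w_i\ne0$. Then $\bar w_i=p_jw_i=p_kw_i$, whence $a_j=-p_j^2=-p_k^2=a_k$, which is false.

Thus there are polynomials $\alpha,\beta,\chi$ with $\alpha(0)=\beta(0)=1$ and constants $h_i$ such that
$$\tilde v_i(u)=w_i\alpha(u^3)+c_{i,1}u\beta(u^3)+h_iu^2\chi(u^3).$$
The terms of \eqref{F} with exponents divisible by $3$ show that $2w_ih_i\alpha\chi+c_{i,1}^2\beta^2$ does not depend on $i$.

Suppose that all $c_{i,1}^2$ are equal. By \eqref{c1}, $w_ic_{i,1}=\kappa a_i^2+\kappa'$ with $\kappa\ne0$. By \eqref{w}, the vector $(w_i^2c_{i,1}^2)=(\kappa^2a_i+2\kappa\kappa'a_i^2+\kappa'^2)$ is a linear combination of $(1,1,1)$ and $(a_i)$. Hence $\kappa'=0$. So all $|w_i|$ are equal and all $\delta_k=0$, contrary to our assumption.

Therefore $\beta^2$ is a constant multiple of $\alpha\chi$. Rescaling the $h_i$, we may assume that $\beta^2=\alpha\chi$. Since $\tilde v_1$ and $\tilde v_2$ are coprime, so are $\alpha$ and $\chi$. Hence $\alpha=\phi^2$, $\beta=\phi\psi$, $\chi=\psi^2$ with $\phi(0)=\psi(0)=1$. Number the vertices so that $a_3=1$. The polynomial $\tilde v_1^2-\tilde v_2^2$ is a quartic form in $\phi(u^3)$ and $u\psi(u^3)$, so
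$$\frac{(1-a_2u)^n-(1-a_1u)^n}{nd_3u}=\prod_{l=1}^4G_l(u),$$
where
$$G_l(u)=\phi(u^3)+\kappa_lu\psi(u^3)=1+\kappa_lu+\phi'(0)u^3+\cdots.$$
The left-hand side has only real simple roots, and its degree is at least $2g-1\ge5$. So all $G_l$ are real, and one of them has degree greater than $1$. Whenever $\deg G_l>1$, Laguerre's inequality for $G_l'$ at $0$ gives $\kappa_l\phi'(0)<0$. Hence $\phi'(0)\ne0$. Then all $G_l$ have degree greater than $1$, and all $\kappa_l$ are nonzero and have the same sign. So the coefficient of the product at $u^2$ is $e_2(\kappa_1,\dots,\kappa_4)>0$. But this coefficient is zero, because $a_1^3=a_2^3$. This contradiction ends the proof.
\end{proof}

\subsection*{Step 4}
We now work with the triple $(a_1,a_2,a_3)=(\omega,\bar\omega,1)$, $f\in\R[x]$, given by Proposition \ref{symmetry}. Since $(a_1-a_3)/(a_2-a_3)=-\omega$, Proposition \ref{field} shows that $\omega\in L$.

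Let $\mathfrak p$ be a prime of $L$ over $p$. If $n$ is a power of $p$, then $\bar{\mathfrak p}=\mathfrak p$, and $\omega\bar\omega=1$ shows that $\omega$ is a unit at $\mathfrak p$. Otherwise we apply Lemma \ref{val}(a) or (c) to the two orderings of the triple for which $b=-\omega^{\pm1}$. In case (c) the element $1-\zeta_q$ is a uniformizer at $\mathfrak p$. So again $\omega$ is a unit at $\mathfrak p$. Since $L$ is abelian, all conjugates of $\omega$ have absolute value $1$. By Kronecker's theorem $\omega$ is a root of unity, and so $\omega\in\pm\mu_n$.

Let $\lambda$ be the leading coefficient of $v_3$. (We have $v_3\ne0$, because \eqref{fact} is not a square.) By Lemma \ref{rational}, $u_i=v_i/\lambda\in L[x]$. Since $f$ is real, $\lambda^2\in L^+$ and $u_3\in L^+[x]$, and we may choose the sign of $v_2$ so that $u_2=\bar u_1$. In particular, $I_1=I_2$. These properties are preserved by $\mathrm{Gal}(L/\QQ)$. So we may assume that
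$$\omega=\exp(2\pi\ii/D),\qquad D\mid2n,\quad D\ge3.$$

For $\eta\in\mu_n\setminus\{1\}$ define $x_\eta\in L^+$ by $x_\eta-\omega=\eta^2(x_\eta-\bar\omega)$. These numbers are the roots of $u_1^2-u_2^2$. Let $S$ be the set of those $\eta$ for which $x_\eta$ is a root of $u_1+u_2$, so that $\#(S)=g$. For $\eta\in S$ the number $u_1(x_\eta)\in L$ is purely imaginary. It is nonzero, because the root is simple. Hence in the equality
$$(x_\eta-\omega)^n-(x_\eta-1)^n=\lambda^2\bigl(u_3(x_\eta)^2-u_1(x_\eta)^2\bigr)$$
the last factor is totally positive. The number $\bar\eta(x_\eta-\omega)$ lies in $L^+$, and $n$ is odd. Therefore {\sl the numbers}
$$\kappa(\eta)=\bar\eta(x_\eta-\omega)-(x_\eta-1)=\frac{(\omega-1)(\eta-\omega)}{\omega(\eta+1)},\qquad\eta\in S,$$
{\sl are nonzero and all have the signature of $\lambda^2$.}

Let $\mathcal A(\omega)$ be the closed arc of the unit circle that joins $\omega$ to $-1$ and does not contain $1$. The last formula defines a fractional linear function of $\eta$ that is real on the unit circle and positive at $1$. So on the circle it is negative exactly in the interior of $\mathcal A(\omega)$.

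\begin{lem}\label{flat}
$D\ne2n$.
\end{lem}

\begin{proof}
Let $D=2n$. Then $\kappa(\eta)<0$ exactly when $\mathrm{Im}\,\eta>0$. So $S$ is the upper or the lower half of $\mu_n\setminus\{1\}$, and
$$g|s_3|=\Bigl|\sum_{l=1,3,\dots,n-2}\cot\frac{\pi l}n\Bigr|=\frac n\pi\int_0^1\frac{1-t^{n-1}}{(1+t)(1-t^n)}\,dt<\frac{n\log2}\pi.$$
Here we used Euler's formula $\cot\frac{\pi l}n=\frac n\pi\int_0^1\frac{t^{l-1}-t^{n-l-1}}{1-t^n}dt$.

Put $c=\omega+\bar\omega=2\cos(\pi/n)$. Then $d_1d_2=c-2$, $d_3^2=c^2-4$ and $s_1=s_2$. So \eqref{cubic} becomes
$$1+(c+2)s_3^2=(c-1)s_1^2.$$
Since $c>1$ and the $s_k$ are purely imaginary, $(c+2)|s_3|^2\ge1$. For $n\ge9$ this is false, because $2g|s_3|<0.442\,n<g$. For $n=7$ it is also false, because $3|s_3|<1.51$ and $c+2<3.81$.
\end{proof}

By Lemma \ref{flat}, for each $\sigma\in\mathrm{Gal}(L/\QQ)$ the interior of $\mathcal A(\sigma\omega)$ contains fewer than $g$ elements of $\mu_n$. Hence $\kappa(\eta)$ is totally positive for all $\eta\in S$. Let us call $\eta\in\mu_n$ {\sl forbidden} if $\sigma\eta\in\mathcal A(\sigma\omega)$ for some $\sigma$. Neither $1$ nor an element of $S$ is forbidden. So
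\begin{equation}\label{few}
\text{at most $g$ elements of $\mu_n$ are forbidden.}
\end{equation}

\subsection*{Step 5}
It remains to count the forbidden elements.

\begin{prop}\label{count}
$n=9$ and $D=3$.
\end{prop}

\begin{proof}
Let $d\ge3$ be the odd part of $D$, and put $e=n/d$. For $l$ prime to $n$ let $\sigma_l$ be the automorphism of $L$ with $\zeta_n\mapsto\zeta_n^l$. We call an integer $m$ forbidden if $\exp(2\pi\ii m/n)$ is. Taking $\sigma=1$, we see that all $m$ with
\begin{equation}\label{base}
n/D\le m\le g
\end{equation}
are forbidden. Since $n\ge7$ and $D\ne2n$, one of the following cases occurs.

\smallskip
{\sl Case 1: $D=2d$, $d\ge5$, $e\ge3$.} There are $g-(e-1)/2$ integers in \eqref{base}. Since $\sigma_4\omega=-\omega^4$, the integers in the intervals
$$\Bigl[\frac{5n}8,\frac{5n}8+\frac e2\Bigr],\qquad\Bigl[\frac{7n}8,\frac{7n}8+\frac e2\Bigr]$$
are forbidden as well. These intervals are disjoint and lie between $g$ and $n$. Each contains at least $(e-1)/2$ integers. This contradicts \eqref{few}.

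\smallskip
{\sl Case 2: $D=d\ge9$, or $D=n=7$.} There are $g+1-e$ integers in \eqref{base}. Using $\sigma_2$, we see that $(n+l)/2$ is forbidden for all odd $l$ with $2e\le l\le g$. Since $g+1\ge4e$, there are at least $e$ such $l$. This contradicts \eqref{few}.

\smallskip
{\sl Case 3: $D\in\{3,5,6,7\}$, $e\ge3$.} We split $\mu_n\setminus\{1\}$ into $g$ pairs $\{\eta,\eta^{-1}\}$. An element $\eta$ of order $N$ has a conjugate at angular distance $\pi/N$ from $-1$, and every arc $\mathcal A(\sigma\omega)$ has length at least $\pi/d$. So if $N\ge d$, then the pair contains a forbidden element. The only other pairs are one pair of order $3$, which can occur if $3\mid e$, and two pairs of order $5$, which can occur if $5\mid e$. Their number is less than $\varphi(e)$.

Suppose that both $\eta$ and $\eta^{-1}$ are forbidden for some $\eta$ of order $n$. Then the same holds for the $\varphi(n)/\varphi(d)\ge\varphi(e)$ conjugates of $\eta$ over $\QQ(\omega)$. They lie in distinct pairs, because $\omega\notin\R$. This contradicts \eqref{few}.

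Put $\xi=-\exp(-\pi\ii/n)$, which has order $n$. Let $l$ be an integer prime to $2n$ such that
$$0<l\le n(1-2/D),\qquad\mathrm{Im}(\sigma_l^{-1}\omega)<0.$$
Then $\xi^l\in\mathcal A(\omega)$ and $\sigma_l^{-1}(\xi^{-l})=\bar\xi\in\mathcal A(\sigma_l^{-1}\omega)$, so both $\xi^l$ and $\xi^{-l}$ are forbidden. Hence no such $l$ can exist. The upper bound for $l$ is $e,3e,2e,5e$ for $D=3,5,6,7$ respectively.
\begin{itemize}
\item For $D=7$ the sign condition means that $l\equiv2,3,6\pmod7$. According as $e\equiv0,1,\dots,6\pmod 7$, we may take $l=e+2$, $e+2$, $e+4$, $3e+4$, $e+2$, $e-2$, $e+4$.
\item For $D=5$ it means that $l\equiv2,4\pmod5$. According as $e\equiv0,1,\dots,4\pmod5$, we may take $l=e+2$, $e-2$, $e+2$, $e+4$, $e-2$.
\item For $D=3,6$ it means that $l\equiv2\pmod3$. If $e\ge7$, then according as $e\equiv0,1,2\pmod3$, we may take $l=e-4$, $e-2$, $e-6$. If $e=3$ and $D=6$, we may take $l=5$.
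\end{itemize}
This leaves only $(n,D)=(15,3)$, $(15,6)$ and $(9,3)$. For $n=15$ the integers $5,6,7$ are forbidden by \eqref{base}. Conjugating over $\QQ(\zeta_3)$, we obtain the nine forbidden integers $1,3,4,5,6,7,9,12,13$, contrary to \eqref{few}.
\end{proof}

We can now finish the proof of Theorem \ref{main}. By Proposition \ref{count}, a triple can exist only for $g=4$, and then it falls under case (ii) of Proposition \ref{symmetry} with $\omega^3=1$. So its triangle is equilateral, and after an affine change of $x$ we have $f=(x-1)^9+v^2\in\C[x^3]$. The vanishing of the coefficients of $f$ at $x^8$ and $x^7$ gives
$$v=\pm3(x^4-2x^3+h_2x^2+h_3x+h_4).$$
The coefficients at $x^5,x^4,x^2,x$ give
$$h_3=2h_2-7,\quad 2h_4=-h_2^2+8h_2-14,\quad 2h_2h_4+h_3^2=4,\quad 2h_3h_4=-1.$$
Eliminating $h_3$ and $h_4$, we get
$$h_2^3-12h_2^2+42h_2-45=0,\qquad 2h_2^3-23h_2^2+84h_2-99=0.$$
The only common root is $h_2=3$. So $f$ is the polynomial \eqref{example}.

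By Section \ref{sec3}, the curve \eqref{curve} has at least six points of order $9$. We have shown that any three distinct abscissas of such points form an equilateral triangle. No four points of the plane have this property, so there are exactly six points of order $9$. \qed

\end{document}
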